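\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lo}{\multimap}
\newcommand{\cv}{^{\smile}}
\newcommand{\sq}{\mathbin{;}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\id}{\mathsf{I}}
\newcommand{\zero}{\mathsf{O}}
\newcommand{\cl}{\operatorname{cl}}
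\newcommand{\Rel}{\operatorname{Re}}

\title{Which Linear Logics Can Be Properly Displayed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greco and Palmigiano gave proper multi-type display calculi for linear logic with exponentials and for its analytic extensions. We determine how far their method reaches. Under their translation of the exponentials, an extension of distributive linear logic has a finite proper multi-type display calculus if and only if it is determined by a recursively axiomatizable first-order class of phase spaces. Under a Kolmogorov-style variant of the translation, the same equivalence holds without distributivity. For finitely axiomatizable logics any first-order class will do. One auxiliary type, interpreted in relation algebras, always suffices. The choice of translation matters in both directions: one inductive axiom over non-distributive classical linear logic has no calculus under the original translation, whatever types and rules are added, while a third fixed translation displays every recursively enumerable extension.

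\emph{2020 Math.\ Subj.\ Class.} 03F52, 03F05, 03G10, 03G15.
\end{abstract}

\tableofcontents

\section{Introduction}

A display calculus is \emph{proper} when arbitrary structures may be substituted for the parameters of its rules. Cut elimination then follows from a single metatheorem \cite{Bel,Wan}. The promotion rule of linear logic \cite{Gir} restricts its context, and so is not proper. Greco and Palmigiano \cite{GP} overcame this by using several types. They write $!$ as a composite $e\iota$ of two adjoint connectives between a linear type and a kernel type. This gives proper calculi for intuitionistic, bi-intuitionistic and classical linear logic with distributive additives, and for the extensions of these logics by \emph{analytic inductive} axioms.

In a fixed signature, analytic inductive axioms are exactly what proper calculi can capture \cite{Kra,CR,GMPTZ}. Extra types are known to go further, but to our knowledge it has not been determined how much further. We answer this question. Let $t$ be the translation of \cite{GP}, which replaces $!$ by $e\iota$. Let $\kappa$ be its variant that also puts a closure operator $\Box\Diamond$ in front of every subformula. For an axiomatic extension $\LL$ of intuitionistic linear logic, classical linear logic and its extensions included, we prove the following.

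\begin{enumerate}
\item $\LL$ has a finite proper multi-type display calculus via $\kappa$ if and only if it is determined by a recursively axiomatizable class of phase spaces. If $\LL$ is distributive, the same holds for $t$ (Theorem~\ref{thm:main}). If $\LL$ is finitely axiomatizable, any first-order class suffices (Corollary~\ref{cor:fin}).
\item Distributivity cannot be dropped from the statement about $t$. The axiom $p\wedge\bot\vdash\bot\otimes(\bot\lo p)$ gives a counterexample (Theorem~\ref{thm:neg}).
\item There is one compositional translation $\nu$ via which $\LL$ has such a calculus if and only if $\LL$ is recursively enumerable (Theorem~\ref{thm:all}).
\end{enumerate}

The positive results come from a multi-type analogue of Kracht's theorem which holds for every distributive signature (Theorem~\ref{thm:kracht}). It therefore also covers the bi-intuitionistic and paired languages of \cite{GP}. All our calculi are sound, complete and conservative, and have cut elimination and the subformula property. Their structural rules encode first-order reasoning, so no decision procedure is implied.

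\paragraph{Structure of the paper.} Section~\ref{sec:prec} reviews earlier work. Sections~\ref{sec:sem} and~\ref{sec:lang} fix the semantics, the calculi and the translations. Section~\ref{sec:calc} builds a calculus from a first-order sentence, and Section~\ref{sec:prop} proves its properties. Section~\ref{sec:ext} applies it to linear logic. Section~\ref{sec:neg} contains the counterexample, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} collects two lemmas on completions.

\section{Precursors}\label{sec:prec}

Kracht \cite{Kra} characterized the properly displayable tense logics. His theorem was generalized in \cite{CR,GMPTZ}, and non-distributive logics are treated in \cite{GJLPT}. The metatheorem for several types is from \cite{FGKPS}. Lattice connectives are translated through pairs of adjoints in \cite{GPlat}, and $\kappa$ is in the same spirit.

The widest class of axioms treated so far in the display setting appears to be that of De Domenico, Greco and Palmigiano \cite{DGP}. They capture all inductive axioms by admitting a new kind of rule, with higher-level assumptions. Inductive axioms are canonical and elementary \cite{CP}, so they fall under our criterion, and we capture them with ordinary analytic rules (Corollary~\ref{cor:ind}). The price is an auxiliary type and, in the absence of distributivity, the translation $\kappa$. Theorem~\ref{thm:neg} shows that a change of translation cannot be avoided. For \emph{labelled} calculi, Dyckhoff and Negri \cite{DN} showed that all first-order frame conditions can be turned into rules.

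Our construction combines three known tools: Kleene's finite axiomatization by additional predicates \cite{Kle,CV}, Tarski's representation of relation algebras with quasi-projections \cite{TG,Mad}, and Gor\'e's observation that relation algebras have a display calculus \cite{Gor}. Frias and Or\l owska \cite{FO} used algebras of relations with pairing to obtain equational calculi for non-classical logics. Our converse direction follows the way in which Gehrke, Harding and Venema \cite{GHV} pass from MacNeille completions to elementary classes. The translation $\nu$ uses the simulation of nominals by the difference operator \cite{GG}, which Demri and Gor\'e \cite{DG} applied to display calculi.

\section{Semantic environment}\label{sec:sem}

\subsection{Linear algebras and phase spaces}

We write $\wedge,\vee,\top,0$ for the additive connectives. A \emph{linear algebra} is a bounded lattice with a commutative monoid $(\otimes,1)$, its residual $\lo$, an arbitrary constant $\bot$, and a monotone operation $!$ such that
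\[
!a\le a,\qquad !a\le{!!a},\qquad !a\otimes{!b}={!(a\wedge b)},\qquad !\top=1 .
\]
The elements $!a$ are \emph{open}. A \emph{logic} is the set of sequents $A\vdash B$ valid in some class of linear algebras, and this class \emph{determines} it. The logics are the axiomatic extensions of the least one, $\mathrm{ILL}$. Adding $(p\lo\bot)\lo\bot\vdash p$ gives classical linear logic $\mathrm{CLL}$, where par and $?$ are defined connectives. A logic is \emph{distributive} if it contains $p\wedge(q\vee r)\vdash(p\wedge q)\vee(p\wedge r)$.

A binary relation $N$ on a set $M$ gives a closure operator
\[
\cl X=\{x : \forall y\,(\forall x'\in X\;\; x'Ny\ \Rightarrow\ xNy)\},
\]
whose closed sets are called \emph{facts}. A \emph{phase space} is a structure $P=(M,\cdot,1,N,J,\bot)$ such that:
\begin{itemize}
\item $(M,\cdot,1)$ is a commutative monoid;
\item $\bot$ and all the sets $\{z: (xz)Ny\}$ are facts;
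\item $J$ is a submonoid, and every $k\in J$ lies in $\cl\{1\}\cap\cl\{kk\}$.
\end{itemize}
These conditions are first-order. The facts form a complete linear algebra $P^+$, with $X\otimes Y=\cl(XY)$, $X\lo Y=\{z:Xz\subseteq Y\}$, unit $\cl\{1\}$, and $!X=\cl(X\cap J)$; see \cite{Laf,GJ}. In the classical case one takes $xNy$ iff $xy\in\bot$. Validity in $P$ means validity in $P^+$.

A linear algebra $\A$ yields a phase space $P(\A)$: take the monoid $(\A,\otimes,1)$, the order as $N$, the open elements as $J$, and the elements below $\bot$. Then $P(\A)^+$ is the MacNeille completion of $\A$, with $\otimes$ extended by joins and with
\begin{equation}\label{eq:lower}
!u=\bigvee\{o\in\A : o\text{ is open and }o\le u\}.
\end{equation}
It contains $\A$ as a subalgebra.

\subsection{Signatures and frames}

A \emph{signature} $\Sigma$ has finitely many types and finitely many connectives, divided into families $\F$ and $\G$. Each connective has input types and an output type, and each of its coordinates is positive or negative. The signature contains the residual of each connective in each coordinate, as in \cite{GJLPT}. In addition, every type has atoms and the lattice connectives. A \emph{$\Sigma$-algebra} has a bounded lattice for each type and operations obeying the residuation laws. Thus $\F$-connectives preserve all existing joins in positive coordinates and turn meets into joins in negative ones, and $\G$-connectives behave dually.

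We call \emph{precedent} the output and the positive coordinates of an $\F$-connective, and the negative coordinates of a $\G$-connective. All other outputs and coordinates are \emph{succedent}.

A \emph{$\Sigma$-frame} $F$ has a possibly empty preordered set $(W_s,\le_s)$ for each type $s$. For each connective $c:s_1,\dots,s_n\to s$ it has a relation $R_c\subseteq W_s\times W_{s_1}\times\dots\times W_{s_n}$. In its first argument, $R_c$ is closed downwards if $c\in\F$ and upwards if $c\in\G$. The complex algebra $F^+$ consists of the downsets of each $W_s$, with
\begin{equation}\label{eq:frame}
x\in\|c(a_1,\dots,a_n)\|\iff\exists y_1\dots y_n\ \bigl(R_c(x,y_1,\dots,y_n)\text{ and }y_i\in\|a_i\|\text{ for all }i\bigr).
\end{equation}
Here $\|a\|$ is $a$ in a precedent place and the complement of $a$ in a succedent place. An operation of this form has residuals. They are again of this form: close $R_c$ under the preorders and permute its arguments. We require the residuals in $\Sigma$ to be interpreted by these relations. So frames form a first-order class, and it suffices to specify one connective from each family of residuals.

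\subsection{Effective classes}

A class of frames or of phase spaces is \emph{effective} if it consists of the structures that fixed first-order formulas define in the models of a recursively enumerable theory in a finite language. Recursively axiomatizable classes are effective. The following standard argument shows that both notions give the same logics.

\begin{lemma}\label{lem:eff}
If $\K$ is effective, then its first-order theory $\mathrm{Th}(\K)$ is recursively axiomatizable, and the models of $\mathrm{Th}(\K)$ validate the same sequents as $\K$.
\end{lemma}
\begin{proof}
$\mathrm{Th}(\K)$ is recursively enumerable by the completeness theorem, hence recursively axiomatizable. By compactness, a model $P$ of it is elementarily equivalent to a member of $\K$. Since $\K$ is closed under ultrapowers, the Keisler--Shelah theorem gives an ultrapower of $P$ isomorphic to a member of $\K$. The truth of a formula at a point is first-order in the structure and the valuation. So a sequent refuted in $P$ is refuted in this ultrapower.
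\end{proof}

\section{Multi-type calculi and translations}\label{sec:lang}

We use the standard format of \cite{GJLPT,GP}. Every connective has a structural copy. A precedent (succedent) \emph{structure} is a formula, or the copy of an $\F$-connective ($\G$-connective) applied to structures, each precedent or succedent according to its coordinate. A sequent $X\vdash Y$ consists of a precedent and a succedent structure of the same type.

\begin{definition}
A rule written with structural variables and structural connectives only is \emph{analytic} if no variable occurs twice in its conclusion, every variable of a premise occurs in the conclusion, and the occurrences of each variable are all precedent or all succedent.

A \emph{calculus} $\D$ consists of identity axioms for atoms, cut, the display postulates, the usual additive rules for the lattice connectives, introduction rules for the other connectives, and \emph{finitely many} analytic rules. For $f\in\F$ with structural copy $\hat f$ the introduction rules are
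\[
\frac{\hat f(A_1,\dots,A_n)\vdash Y}{f(A_1,\dots,A_n)\vdash Y}\qquad\quad
\frac{X_i\vdash A_i\ \ (i\text{ positive})\qquad A_i\vdash X_i\ \ (i\text{ negative})}{\hat f(X_1,\dots,X_n)\vdash f(A_1,\dots,A_n)}
\]
and those for $\G$ are dual. A \emph{$\D$-algebra} is an algebra for the signature of $\D$ which satisfies the analytic rules, read as quasi-inequalities.
\end{definition}

These are proper multi-type display calculi in the sense of \cite[Appendix A]{GP}. Up to notation they include the calculi of that paper. The $\D$-algebras form a finitely axiomatizable first-order class. Part (a) below is the metatheorem of \cite{Bel,FGKPS}, and part (b) is the Lindenbaum--Tarski construction.

\begin{fact}\label{fact}
(a) Every calculus admits cut elimination. Each formula in a cut-free derivation occurs in the end-sequent as a subformula, in the same position (precedent or succedent).

(b) A sequent between formulas is derivable in $\D$ iff it is valid in all $\D$-algebras.
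\end{fact}

The signature $\Sigma_t$ has types $\mathsf L$ and $\mathsf K$. It has the $\F$-connectives $\otimes$ and $1$ on $\mathsf L$ and $e:\mathsf K\to\mathsf L$, and the $\G$-constant $\bot$ of type $\mathsf L$. Among its residuals are $\lo$ and the right adjoint $\iota$ of $e$. Put $c^t=e\iota$ if $c$ is $!$, and $c^t=c$ for every other connective or constant $c$ of linear logic. The signature $\Sigma_\kappa$ adds a positive unary $\F$-connective $\Diamond$ on $\mathsf L$, with right adjoint $\Box$. Writing $j=\Box\Diamond$, we define
\[
\begin{aligned}
t(p)&=p, &\qquad t(c(A_1,\dots,A_n))&=c^t(tA_1,\dots,tA_n),\\
\kappa(p)&=jp, & \kappa(c(A_1,\dots,A_n))&=j\,c^t(\kappa A_1,\dots,\kappa A_n).
\end{aligned}
\]

\begin{definition}
A calculus $\D$ \emph{displays} a logic $\LL$ via a translation $\tau$ if its signature includes that of $\tau$, and $A\vdash B$ belongs to $\LL$ exactly when $\tau A\vdash\tau B$ is derivable in $\D$. If such a $\D$ exists, $\LL$ is \emph{$\tau$-displayable}.
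\end{definition}

Thus displaying means being both complete and conservative. No bound is placed on the additional types, connectives and rules of $\D$.

\section{Proper display calculi for first-order sentences}\label{sec:calc}

Fix a signature $\Sigma$ and a sentence $\theta$ in a finite relational language, all of whose models are infinite. Fix also first-order formulas which define a $\Sigma$-frame $F(\fM)$ in every model $\fM$ of $\theta$. We construct a calculus $\D_\theta$ for these frames.

\subsection{Language}

We add to $\Sigma$ one type $\mathsf R$, meant for the algebra $\Rel(U)$ of all binary relations on a set $U$. Its $\F$-connectives are intersection $\sqcap$, composition $\sq$ (read from left to right), converse $\cv$, complement $\neg$ (with a negative coordinate), the identity $\id$ and the top $\top$. It has a $\G$-constant $\zero$ for the empty relation. For each type $s$ of $\Sigma$ we add two positive connectives $s\to\mathsf R$, namely $h_s\in\F$ and $g_s\in\G$. We close under residuals, and write $h_s^\sharp$ for the right adjoint of $h_s$ and $g_s^\flat$ for the left adjoint of $g_s$.

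\emph{Closed terms} are built by $\sqcap,\sq,\cv,\neg,\id,\top$ from generators $\pa$, $\pb$ and $\mathsf d_S$, one for each relation symbol $S$ of $\theta$'s language. A \emph{pairing interpretation} assigns relations on a nonempty set $U$ to the generators, so that $\pa$ and $\pb$ are total functions and $z\mapsto(\pa z,\pb z)$ maps $U$ onto $U\times U$.

Put $\pi_0=\pa$ and $\pi_{i+1}=\pb\sq\pi_i$. Under a pairing interpretation, every finite sequence in $U$ has the form $(\pi_0z,\dots,\pi_nz)$. The interpretation determines a first-order structure $\fM$ on $U$:
\[
S(x_0,\dots,x_n)\iff (x_0,\dots,x_n)=(\pi_0z,\dots,\pi_nz)\text{ for some $z$ in the domain of }\mathsf d_S .
\]
Every infinite structure arises in this way, since $|U|=|U\times U|$.

Let $m\ge1$ be such that all variables of $\theta$ and of the defining formulas are among $x_0,\dots,x_m$. Following Tarski \cite{TG}, we translate formulas in these variables into closed terms:
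\begin{align*}
[x_i=x_k]&=(\pi_i\sqcap\pi_k)\sq\top,\\
[S(x_{i_0},\dots,x_{i_n})]&=\bigl((\pi_{i_0}\sq\pi_0\cv)\sqcap\dots\sqcap(\pi_{i_n}\sq\pi_n\cv)\bigr)\sq\mathsf d_S\sq\top,\\
[\neg\varphi]&=\neg[\varphi],\qquad [\varphi\wedge\psi]=[\varphi]\sqcap[\psi],\\
[\exists x_i\,\varphi]&=E_i\sq[\varphi],
\end{align*}
where $E_i$ is the intersection of the terms $\pi_k\sq\pi_k\cv$ for $k\le m$, $k\ne i$. By induction on $\varphi$, under any pairing interpretation
\begin{equation}\label{eq:tarski}
[\varphi]=\{(z,z'):\fM\models\varphi(\pi_0z,\dots,\pi_mz)\}.
\end{equation}
Consequently we have the following closed terms, with their denotations on the right:
\[
\begin{array}{ll}
w_s=\pi_0\cv\sq[W_s(x_0)], & W_s\times U;\\[2pt]
o_s=\pi_0\cv\sq(\id\sqcap[x_0\le_s x_1])\sq\pi_1, & \{(x,y):x\le_s y\};\\[2pt]
r_c=\pi_0\cv\sq(\id\sqcap[R_c(x_0,\dots,x_n)]),\quad & \{(\pi_0z,z):R_c(\pi_0z,\dots,\pi_nz)\}.
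\end{array}
\]

Closed terms with nested complements need not be structures. So we introduce two constants $\tau^\F\in\F$ and $\tau^\G\in\G$ for each generator $\tau$ and for each subterm $\tau$ of $[\theta]$, the $w_s$, the $o_s$ and the $r_c$. Inside a rule, such a term $\tau$ stands for $\tau^\F$ in precedent position and for $\tau^\G$ in succedent position.

\subsection{Rules}

All connectives below are structural. For precedent structures $S$ and $S'$, let $S\preceq S'$ denote the rule ``from $S'\vdash Z$ infer $S\vdash Z$'', with $Z$ fresh. It expresses the inequality $S\le S'$. We write $S\approx S'$ for both $S\preceq S'$ and $S'\preceq S$, and $\Leftrightarrow$ for rules in both directions. The analytic rules of $\D_\theta$ are as follows.

\begin{itemize}
\item[(B)] \emph{Boolean rules.}
\[
X\sqcap Y\preceq X,\qquad X\sqcap Y\preceq Y,\qquad X\preceq X\sqcap X,\qquad X\preceq\top,
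\]
\[
\frac{X\vdash\zero}{X\vdash Y},\qquad\qquad X\vdash Y\ \Leftrightarrow\ X\sqcap\neg Y\vdash\zero .
\]
\item[(R)] \emph{Relation-algebra rules.}
\[
(X\sq Y)\sq V\approx X\sq(Y\sq V),\qquad X\sq\id\approx X,\qquad \id\sq X\approx X,
\]
\[
(X\sq Y)\sqcap V\vdash\zero\ \Leftrightarrow\ (X\cv\sq V)\sqcap Y\vdash\zero\ \Leftrightarrow\ (V\sq Y\cv)\sqcap X\vdash\zero .
\]
\item[(N)] \emph{Naming rules}, for each term $\tau$ that has been given constants:
\[
\tau^\F\vdash\tau^\G,\qquad \frac{X\vdash\tau^\G\quad\tau^\F\vdash Y}{X\vdash Y},\qquad
\tau^\F\approx f(\tau_1,\dots,\tau_n)\ \text{ if $\tau$ is $f(\tau_1,\dots,\tau_n)$.}
\]
\item[(P)] \emph{Pairing rules and the axiom.}
\[
\pa\cv\sq\pa\preceq\id,\quad \pb\cv\sq\pb\preceq\id,\quad \id\preceq\pa\sq\pa\cv,\quad \id\preceq\pb\sq\pb\cv,\quad \top\preceq\pa\cv\sq\pb,\quad \top\preceq[\theta].
\]
\item[(E)] \emph{Embedding rules}, for each type $s$ of $\Sigma$:
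\[
h_sX\preceq w_s,\qquad o_s\sq h_sX\sq\top\preceq h_sX,
\]
\[
X\vdash Y\ \Leftrightarrow\ h_sX\vdash g_sY,\qquad\qquad
\frac{g_s^\flat X\vdash h_s^\sharp Y}{w_s\sqcap X\vdash Y}.
\]
\item[(L)] \emph{Linking rules.} For a structure $X$ of type $s$, put $\lambda X=h_sX$ if $X$ is precedent and $\lambda X=w_s\sqcap\neg g_sX$ if $X$ is succedent. For each connective $c$ of $\Sigma$ we take
\[
\lambda\,c(X_1,\dots,X_n)\approx r_c\sq\bigl((\pi_1\sq\lambda X_1)\sqcap\dots\sqcap(\pi_n\sq\lambda X_n)\bigr),
\]
where an empty intersection is $\top$.
\end{itemize}

There are finitely many rules, and each is analytic by inspection. In (L), every $X_i$ occurs once on each side, in the position prescribed by its coordinate.

\section{Properties}\label{sec:prop}

\subsection{Soundness}

\begin{proposition}\label{prop:sound}
For each $\fM\models\theta$, the algebra $F(\fM)^+$ is the $\Sigma$-reduct of a $\D_\theta$-algebra.
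\end{proposition}
\begin{proof}
Let $U$ be the universe of $\fM$, and choose a pairing interpretation that determines $\fM$. Interpret $\mathsf R$ as $\Rel(U)$, the constants $\tau^\F$ and $\tau^\G$ as the value of $\tau$, and put
\[
h_sa=a\times U,\qquad g_sa=\bigl(a\cup(U\setminus W_s)\bigr)\times U .
\]
The map $h_s$ preserves all joins and $g_s$ preserves all meets. The operations of $\Rel(U)$ are complete operators too, so all residuals exist.

The rules (B), (R) and (N) clearly hold, and (P) holds by \eqref{eq:tarski}. The first three rules of (E) are immediate. For the last one, suppose $g_s^\flat X\le a$, where $a=h_s^\sharp Y$. Then $X\le g_sa$, so $w_s\wedge X\le h_sa\le Y$. Finally, $\lambda a=\|a\|\times U$, and so (L) restates \eqref{eq:frame}.
\end{proof}

\subsection{Completeness}

We use two results. First, a Boolean algebra with a monoid $(\sq,\id)$ and an operation $\cv$ satisfying the equivalences in (R) is a relation algebra \cite[Section 4]{JT}. Second, by Tarski's theorem \cite[Section 8.4]{TG} (see also \cite{Mad}), a relation algebra having elements $\pa,\pb$ with $\pa\cv\sq\pa\le\id$, $\pb\cv\sq\pb\le\id$ and $\pa\cv\sq\pb=\top$ embeds into a product of algebras $\Rel(U)$.

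\begin{proposition}\label{prop:compl}
A sequent between $\Sigma$-formulas which is valid in $F(\fM)^+$ for all $\fM\models\theta$ is derivable in $\D_\theta$.
\end{proposition}
\begin{proof}
Suppose that $A\vdash B$, of type $s_0$, is not derivable. By Fact~\ref{fact}(b), $A$ and $B$ take values $a_0\not\le b_0$ in some $\D_\theta$-algebra $\M$.

Consider the lattice $\M_{\mathsf R}$. By (B), $\sqcap$ is its meet, and $\top$ and $\zero$ are its bounds. It is distributive because $\sqcap$ is residuated. The last rule of (B) gives $a\wedge\neg a=0$. Since $\neg(a\vee\neg a)\le\neg a\wedge\neg\neg a=0$, it also gives $a\vee\neg a=\top$. So $\M_{\mathsf R}$ is Boolean, and by (R) it is a relation algebra. By (N), both $\tau^\F$ and $\tau^\G$ equal the value of $\tau$.

By (E), $h_sa\le w_s\wedge g_sa$. The last rule of (E), with $X=g_sa$ and $Y=h_sa$, gives the converse, so
\[
h_sa=w_s\wedge g_sa .
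\]
Hence $h_s$ preserves finite joins and binary meets, and sends $\top$ to $w_s$. It reflects the order, because $h_sa\le h_sb$ implies $h_sa\le g_sb$ and so $a\le b$. In a succedent place we get $\lambda a=w_s\wedge\neg h_sa$.

By (P) and Tarski's theorem there is a homomorphism $\rho:\M_{\mathsf R}\to\Rel(U)$ with $\rho h_{s_0}a_0\not\subseteq\rho h_{s_0}b_0$. By (P) again, $\rho$ gives a pairing interpretation, and by \eqref{eq:tarski} the structure $\fM$ which it determines satisfies $\theta$. The first two rules of (E) show that $\rho h_sa=\eta(a)\times U$ for a downset $\eta(a)$ of $W_s$.

The map $\eta$ preserves the lattice operations and bounds in each type. Moreover $\rho\lambda a=\|\eta(a)\|\times U$. Applying $\rho$ to (L) and comparing with \eqref{eq:frame}, we see that $\eta$ preserves every connective of $\Sigma$. Thus $\eta$ is a homomorphism into $F(\fM)^+$ with $\eta(a_0)\not\subseteq\eta(b_0)$, and $A\vdash B$ fails in $F(\fM)^+$.
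\end{proof}

\subsection{Cut elimination and subformula property}

Fact~\ref{fact}(a) applies to $\D_\theta$. In particular, a cut-free derivation of a sequent between $\Sigma$-formulas contains $\Sigma$-formulas only. The type $\mathsf R$ and all the added connectives may therefore be regarded as purely structural.

\subsection{A characterization for arbitrary signatures}

\begin{theorem}\label{thm:kracht}
For a set $\Lambda$ of sequents between $\Sigma$-formulas, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is the set of sequents valid in some effective (equivalently, recursively axiomatizable) class of $\Sigma$-frames.
\item[(ii)] Some calculus, whose signature includes $\Sigma$ and which derives distributivity in each type of $\Sigma$, derives exactly the members of $\Lambda$ among the sequents between $\Sigma$-formulas.
\end{enumerate}
In (ii), one type outside $\Sigma$ suffices.
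\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let the frames be defined in the models of a recursively enumerable theory $T$, in a finite language which we may take to be relational. Relativize $T$ and the defining formulas to a new unary predicate, and add axioms of infinity. The frames do not change, and now all models of $T$ are infinite.

By Kleene's theorem \cite{Kle,CV}, such a theory has a conservative extension axiomatized by one sentence $\theta$ with additional predicates. The frames defined in the models of $\theta$ and of $T$ have the same first-order theory. By Lemma~\ref{lem:eff} they validate the same sequents. Propositions~\ref{prop:sound} and~\ref{prop:compl} show that $\D_\theta$ is as required.

(ii)$\Rightarrow$(i). Let $\D$ be the calculus. Let $\K$ be the class of $\D$-algebras whose lattices are split, in the sense of Appendix~\ref{app}, in all types of $\Sigma$. This class is finitely axiomatizable. By Lemma~\ref{lem:split}, fixed formulas define in each $\M\in\K$ a frame whose complex algebra is the $\Sigma$-reduct of the MacNeille completion $\overline\M$. By Lemma~\ref{lem:compl}, $\overline\M$ is a $\D$-algebra, so these frames validate $\Lambda$.

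A sequent outside $\Lambda$ fails in some $\D$-algebra. It then fails in the canonical extension, which belongs to $\K$ by Lemmas~\ref{lem:compl} and~\ref{lem:split}. Hence it fails in the frame of that canonical extension.
\end{proof}

\section{The displayable extensions of linear logic}\label{sec:ext}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a logic $\LL$, consider the following conditions.
\begin{enumerate}
\item[(a)] $\LL$ is determined by a recursively axiomatizable class of phase spaces.
\item[(b)] $\LL$ is $\kappa$-displayable.
\item[(c)] $\LL$ is $t$-displayable.
\end{enumerate}
Conditions (a) and (b) are equivalent and follow from (c). If $\LL$ is distributive, all three are equivalent.
\end{theorem}

Suppose that $\D$ displays $\LL$ via $\kappa$, and let $\M$ be a $\D$-algebra. Let $C(\M)$ be the algebra of fixed points of the closure operator $j$ on $\M_{\mathsf L}$, with each connective $c$ interpreted as $j\circ c^t$. Its order and its meets are those of $\M_{\mathsf L}$.

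\begin{lemma}\label{lem:C}
\begin{enumerate}
\item The algebras $C(\M)$ are linear algebras, and they determine $\LL$.
\item $C(\overline\M)\cong P(C(\M))^+$.
\item The lattice $C(\M^\delta)$ is a canonical extension of the lattice $C(\M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The value of $\kappa A$ under a valuation $v$ is the value of $A$ in $C(\M)$ under $j\circ v$. Every valuation in $C(\M)$ has this form. Now use Fact~\ref{fact}(b).

2. By part 1 and Lemma~\ref{lem:compl}, $C(\overline\M)$ is a complete linear algebra with subalgebra $C(\M)$. Each of its elements $u$ satisfies
\[
u=j\bigvee\{jx:x\in\M,\ x\le u\}=\bigwedge\{\Box y:y\in\M,\ \Diamond u\le y\}.
\]
So $C(\M)$ is join-dense and meet-dense in $C(\overline\M)$. This identifies the lattice with the MacNeille completion, and by residuation it determines $\otimes$ and $\lo$.

It remains to check \eqref{eq:lower}. The element $!u=je\iota u$ is the join in $C(\overline\M)$ of the elements $jek$ with $k\in\M_{\mathsf K}$ and $k\le\iota u$. Each $jek$ lies in $C(\M)$ and is below $u$. It is open, since $!jek=je\iota jek\ge je\iota ek=jek$. Conversely, every open element below $u$ is below $!u$.

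3. We use the points and co-points of Appendix~\ref{app}. Every element of $C(\M^\delta)$ is a join, in that lattice, of elements $jx$ with $x$ a point. It is also a meet of elements $\Box y$ with $y$ a co-point. Now
\[
jx=\bigwedge\{ja:x\le a\in\M\},\qquad \Box y=\bigvee\{\Box b:y\ge b\in\M\},
\]
which gives density. If $S\subseteq C(\M)$ is directed, then $j\bigvee S=\Box\bigvee\Diamond S=\bigvee\Box\Diamond S=\bigvee S$. So directed joins from $C(\M)$ are computed as in $\M^\delta$, and compactness is inherited from $\M^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Turn a phase space into a $\Sigma_\kappa$-frame with discrete orders. Take $W_{\mathsf L}=M$ and $W_{\mathsf K}=J$. Let $\otimes$ be the pointwise product, let $1$ and $\bot$ denote the sets $\{1\}$ and $\bot$, let $e$ be the inclusion, and put
\[
\Diamond X=\{y:\text{not } xNy\text{ for some }x\in X\}.
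\]
Then $e\iota X=X\cap J$ and $jX=\cl X$. Hence the value of $\kappa A$ under $v$ is the value of $A$ in the algebra of facts under $\cl\circ v$. These frames form an effective class, and Theorem~\ref{thm:kracht} applies.

(b)$\Rightarrow$(a). The phase spaces $P(C(\M))$, for $\M$ a $\D$-algebra, form an effective class. They validate $\LL$ by parts 1 and 2 of Lemma~\ref{lem:C}. They refute every other sequent, because $C(\M)$ embeds into $P(C(\M))^+$. Apply Lemma~\ref{lem:eff}.

(c)$\Rightarrow$(b). Add a fresh connective $\Diamond$ with the rules $\Diamond X\approx X$. The new algebras are the old ones with $\Diamond$ and $\Box$ the identity, and in them $\kappa A$ and $tA$ agree.

(b)$\Rightarrow$(c), for $\LL$ distributive. Let $\K$ be the finitely axiomatizable class of $\D$-algebras $\M$ for which $C(\M)$ is split. By Lemmas~\ref{lem:C}.3 and~\ref{lem:split}, $\K$ contains the canonical extension of every $\D$-algebra. So the algebras $P(C(\M))^+$ with $\M\in\K$ still determine $\LL$.

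For $\M\in\K$ define a $\Sigma_t$-frame as follows. Lemma~\ref{lem:split}, applied to $C(\M)$, gives $W_{\mathsf L}$ and the relations for $\otimes$, $1$ and $\bot$. Let $W_{\mathsf K}$ be the poset of open elements of $C(\M)$, and let $R_e(x,o)$ mean $x\le o$. Then $e\iota$ is the operation \eqref{eq:lower}. So $tA\vdash tB$ is valid in this frame iff $A\vdash B$ is valid in $P(C(\M))^+$. These frames form an effective class, and Theorem~\ref{thm:kracht} applies.
\end{proof}

The frames in the last step satisfy $e(\alpha\wedge\beta)=e\alpha\otimes e\beta$ and $e\top=1$. Hence the rules of \cite{GP} for the kernel of $!$ can be included in the resulting calculus.

\subsection{Consequences}

\begin{corollary}\label{cor:fin}
A finitely axiomatizable logic is $\kappa$-displayable iff it is determined by a first-order class of phase spaces. If it is distributive, the same holds for $t$.
\end{corollary}
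\begin{proof}
Let the models of a theory $T$ determine the logic. By compactness, a finite part $T_0$ of $T$ already implies the axioms of phase spaces and the validity of the finitely many axioms of the logic (compare \cite[Section 3]{Tak}). The models of $T_0$ validate the logic and include those of $T$, so they determine it. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:ind}
Every extension of $\mathrm{ILL}$ by finitely many $!$-free inductive axioms is $\kappa$-displayable. Adding distributivity to it gives a $t$-displayable logic.
\end{corollary}
\begin{proof}
By \cite{CP}, inductive axioms are preserved by canonical extensions. Moreover, their validity in a perfect algebra is equivalent to a first-order condition $\alpha$ on its completely join-irreducible and completely meet-irreducible elements. Let $\K$ be the class of linear algebras in which these elements are respectively join-dense and meet-dense, and satisfy $\alpha$. This class is finitely axiomatizable.

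For $\A\in\K$, the algebra $P(\A)^+$ is perfect and has the same irreducible elements, so it validates the axioms. Also, $\K$ contains the canonical extension of every algebra for the logic, with $!$ extended as in \cite[Section 3.4]{GP}. So the effective class $\{P(\A):\A\in\K\}$ determines the logic. For the second claim, keep only the split members of $\K$. Lemma~\ref{lem:eff} and Theorem~\ref{thm:main} finish the proof.
\end{proof}

Condition (a) needs no axiomatization at all. For instance, it holds for the logic of any finite linear algebra $\A$, since one sentence describes $P(\A)$ up to isomorphism. It is nevertheless a real restriction, as the following familiar Archimedean obstruction shows (compare \cite{CGT}).

\begin{example}\label{ex:mv}
Extend $\mathrm{ILL}$ by the axioms of MV-algebras. For each $n$, the sequent $(p\lo0)\lo p^n\vdash p$ fails in $[0,1]$, where $!1=1$ and $!a=0$ otherwise. The left-hand sides decrease with $n$. If a first-order class of phase spaces determined this logic, compactness would give a complete MV-algebra with elements $x\not\le a$ such that $x\le(a\lo0)\lo a^n$ for all $n$. But complete MV-algebras embed into powers of $[0,1]$ \cite{CDM}, where no such elements exist. So this logic is neither $\kappa$-displayable nor $t$-displayable.
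\end{example}

\subsection{All recursively enumerable extensions}

The signature $\Sigma_\nu$ has one type. Its $\F$-connectives are a negative unary $\neg$, positive unary $\langle\ne\rangle$, $\langle\le\rangle$ and $\langle<\rangle$, and a positive $n$-ary $\dot c$ for each $n$-ary connective or constant $c$ of linear logic. It is closed under residuals as usual. Put $\mu X=X\wedge\neg\langle<\rangle X$, and define
\[
\nu(p)=\dot0\vee\langle\le\rangle(p\wedge\neg\langle\ne\rangle p),\qquad
\nu(c(A_1,\dots,A_n))=\langle\le\rangle\,\dot c(\mu\nu A_1,\dots,\mu\nu A_n).
\]

\begin{theorem}\label{thm:all}
A logic is $\nu$-displayable iff it is recursively enumerable. In particular, every finitely axiomatizable logic is $\nu$-displayable.
\end{theorem}
\begin{proof}
Derivability in a calculus is recursively enumerable, which gives one direction.

For the other, regard a linear algebra $\A$ as a frame with the discrete order. Let $\neg$ be complement, let $\langle S\rangle X=\{x:xSy\text{ for some }y\in X\}$, and let $\dot c$ be the pointwise application of $c$. Given a valuation $v$ in this frame, put $v'(p)=a$ if $v(p)=\{a\}$, and $v'(p)=0$ if $v(p)$ is not a singleton. Every valuation in $\A$ is of the form $v'$.

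The set $X\wedge\neg\langle\ne\rangle X$ is $X$ when $X$ is a singleton, and is empty otherwise. Also, $\mu$ sends the principal downset of $a$ to $\{a\}$. By induction, $v(\nu A)$ is the principal downset of $v'(A)$. So $\nu A\vdash\nu B$ is valid in the frame iff $A\vdash B$ is valid in $\A$. The algebras for a recursively enumerable logic give an effective class of frames, and Theorem~\ref{thm:kracht} applies.
\end{proof}

\section{Distributivity cannot be dropped}\label{sec:neg}

Consider the inductive axiom
\begin{equation}\label{eq:div}
p\wedge\bot\ \vdash\ \bot\otimes(\bot\lo p).
\end{equation}
It says that every element below $\bot$ is a multiple of $\bot$.

\begin{theorem}\label{thm:neg}
The extensions of $\mathrm{ILL}$ and of $\mathrm{CLL}$ by \eqref{eq:div} are $\kappa$-displayable but not $t$-displayable.
\end{theorem}

The double negation axiom is also inductive, so the first claim follows from Corollary~\ref{cor:ind}. For the second, we extract from a cut-free derivation of \eqref{eq:div} finitely many structures that supply the required quotients. A Ramsey argument then shows that finitely many cannot suffice.

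\subsection{A family of algebras}

Let $V=\mathbb F_2^N$. Form a lattice with three layers, one above the other: the subspaces of $V$, then the subsets of $V\setminus\{0\}$, then a new top $1$. Let $c$ be the least element $\varnothing$ of the middle layer. Make $1$ a unit. For $X,X'$ in the middle layer, let $X\cdot X'$ be the subspace spanned by $X\cup X'$. Let all other products be the bottom element $0$.

This product is commutative and preserves finite joins in each argument. It is associative, since any product of three elements other than $1$ is $0$. As the lattice is finite, the product has a residual $\Rightarrow$.

We apply the Chu construction \cite{Barr}. Let $\B_N$ be the set of pairs $(a,a')$ with $a\cdot a'\le c$, ordered by $\le$ in the first coordinate and by $\ge$ in the second. Put
\[
(a,a')\otimes(b,b')=\bigl(a\cdot b,\ (a\Rightarrow b')\wedge(b\Rightarrow a')\bigr).
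\]
This is an involutive commutative residuated lattice. Its negation exchanges the coordinates, its unit is $(1,c)$, and $\bot=(c,1)$. Let $!x$ be the unit if $x$ is above the unit, and the bottom otherwise. Then $\B_N$ is a finite linear algebra validating $\mathrm{CLL}$.

For a subspace $u$ put $[u]=(u,1)$, and for $X\subseteq V\setminus\{0\}$ put $\langle X\rangle=(X,c)$. The map $[\cdot]$ is injective and preserves finite joins. The map $\langle\cdot\rangle$ preserves binary joins and meets. Direct computation gives
\begin{equation}\label{eq:B}
\bot\lo[u]=\langle u\setminus\{0\}\rangle,\qquad \bot\otimes\langle X\rangle=[\operatorname{span}X].
\end{equation}
The elements below $\bot$ are $\bot$ itself and the $[u]$. By \eqref{eq:B} they are all multiples of $\bot$, so $\B_N$ validates \eqref{eq:div}.

\subsection{Proof of the theorem}

Let $\LL$ be either of the two logics, and suppose that $\D$ displays $\LL$ via $t$. For each $\D$-algebra $\M$, the lattice $\M_{\mathsf L}$ with $!=e\iota$ is then a linear algebra.

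\paragraph{Step 1: finitely many quotients.} Let $\Phi=\bot\otimes(\bot\lo p)$, and fix a cut-free derivation of $p\wedge\bot\vdash\Phi$. By Fact~\ref{fact}(a), its precedent formulas are among $p\wedge\bot$, $p$, $\bot$, and its succedent formulas are among $\Phi$, $\bot\lo p$, $p$, $\bot$. The inferences with principal formula $\Phi$ have the form
\begin{equation}\label{eq:inf}
\frac{X_i\vdash\bot\qquad Z_i\vdash\bot\lo p}{X_i\mathbin{\hat\otimes}Z_i\vdash\Phi}\qquad(1\le i\le r).
\end{equation}
Let $k\ge1$ bound the number of precedent occurrences of formulas in each $Z_i$.

Fix a $\D$-algebra $\M$ and $b\in\M_{\mathsf L}$. Let $z_i(a,a')$ be the value of $Z_i$ under the following assignment: precedent occurrences of $p$ and $p\wedge\bot$ get $a$; succedent occurrences of $p$ and $\bot\lo p$ get $a'$ and $\bot\lo a'$; the formula $\bot$ keeps its value; and $\Phi$ gets $b$. By the display postulates, this value is antitone in $a'$ and preserves joins in each separate occurrence of $a$.

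We claim that whenever $a\le\bot$ and $a\not\le b$, there is an $i$ such that
\begin{equation}\label{eq:col}
z_i(a,a)\le\bot\lo a\qquad\text{and}\qquad\bot\otimes z_i(a,a)\not\le b .
\end{equation}
Evaluate the whole derivation by this assignment, with $a'=a$. Every formula other than $\Phi$ receives its true value under $p\mapsto a$. So every inference other than \eqref{eq:inf} preserves truth. The end-sequent becomes $a\le b$, which is false. Hence some inference \eqref{eq:inf} has true premises and a false conclusion, and this gives \eqref{eq:col}.

\paragraph{Step 2: the choice of $N$.} The Graham--Leeb--Rothschild theorem \cite{GLR} says that for all $m,n,r$ and all large $N$, every $r$-colouring of the $m$-dimensional subspaces of $\mathbb F_2^N$ is constant on those lying in some $n$-dimensional subspace. Applying it $r+1$ times, we find $N$ with the following property. For each $r$-colouring of the nonzero subspaces of $V=\mathbb F_2^N$, there is a subspace $V_0$ of dimension $k+r$ such that the colour of a subspace of $V_0$ of dimension at least $k$ depends only on its dimension.

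\paragraph{Step 3: a copy of $\B_N$ modulo a congruence.} Take an atom $p_x$ for each $x\in\B_N$. Let $\delta$ be $!$ applied to the conjunction of all the formulas
\[
f(p_{x_1},\dots,p_{x_n})\lo p_{f(x_1,\dots,x_n)}\qquad\text{and}\qquad p_{f(x_1,\dots,x_n)}\lo f(p_{x_1},\dots,p_{x_n}),
\]
where $f$ ranges over the connectives and constants of linear logic. Under $p_x\mapsto x$, the formula $\delta$ evaluates to the unit of $\B_N$. So $\delta\vdash0$ is not in $\LL$. Hence there are a $\D$-algebra $\M$ and a valuation $v$ under which $t\delta$ has a value $d\ne0$.

The element $d$ is open. Therefore $d\otimes x=d\otimes y$ defines a congruence $x\equiv y$ of the linear algebra $\M_{\mathsf L}$, and the quotient is nontrivial. By the choice of $\delta$, the map $\psi:x\mapsto v(p_x)/{\equiv}$ is a homomorphism from $\B_N$ to the quotient. If $x\ne0$, then $\psi(x)\ne0$. Indeed, in that case $!(x\lo0)=0$ in $\B_N$, whereas $\psi(x)=0$ would give $\psi(!(x\lo0))={!\top}=1$.

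The auxiliary connectives of $\D$ need not respect $\equiv$, so we choose representatives. Put
\[
b=d\lo0,\qquad a_u=d\otimes v(p_{[u]})\quad\text{for each subspace }u .
\]
Then $y\le b$ iff $y\equiv0$. The class of $a_u$ is $\psi[u]$, and
\[
a_{u+w}=a_u\vee a_w,\qquad a_u\le\bot,\qquad a_u\not\le b\ \text{ for }u\ne0 .
\]

\paragraph{Step 4: the contradiction.} Colour each nonzero subspace $u$ by an index $i$ satisfying \eqref{eq:col} for $a=a_u$. Take $V_0$ as in Step 2. Among the $r+1$ dimensions $k,\dots,k+r$, two dimensions $m<m'$ have the same colour $i$. Fix a subspace $u\subseteq V_0$ of dimension $m'$.

For a basis $\beta$ of $u$, let $\mathcal C_\beta$ be the set of spans of $m$-element subsets of $\beta$. The element $a_u$ is the join of the elements $a_\ell$, where $\ell$ ranges over the lines spanned by the vectors of $\beta$. Any $k$ of these lines lie in some $w\in\mathcal C_\beta$. Distributing this join over the at most $k$ occurrences of the first argument of $z_i$, we obtain
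\[
z_i(a_u,a_u)\ \le\bigvee_{w\in\mathcal C_\beta}z_i(a_w,a_u)\ \le\bigvee_{w\in\mathcal C_\beta}z_i(a_w,a_w)\ \le\bigvee_{w\in\mathcal C_\beta}(\bot\lo a_w).
\]
The second step uses $a_w\le a_u$, and the third uses that $w$ has colour $i$. Since $\beta$ is arbitrary,
\[
z_i(a_u,a_u)\le y,\qquad\text{where }y=\bigwedge_\beta\bigvee_{w\in\mathcal C_\beta}(\bot\lo a_w).
\]

By \eqref{eq:B}, the class of $y$ is $\psi\langle X\rangle$, where $X=\bigcap_\beta\bigcup_{w\in\mathcal C_\beta}(w\setminus\{0\})$. Every nonzero vector of $u$ is the sum of all the vectors of some basis $\beta$. As $m<m'$, it lies in no member of that $\mathcal C_\beta$. So $X$ is empty, and \eqref{eq:B} gives $\bot\otimes y\equiv0$. Therefore $\bot\otimes z_i(a_u,a_u)\le b$. This contradicts the fact that $u$ has colour $i$. \qed

\section{Conclusions}\label{sec:concl}

\paragraph{Results.} In the distributive setting of \cite{GP}, proper multi-type display calculi capture exactly the logics that have a recursively axiomatizable first-order semantics. Without distributivity the same is true via $\kappa$, and false via $t$. By Theorem~\ref{thm:neg}, Example~\ref{ex:mv} and Theorem~\ref{thm:all}, the logics displayable via $t$, $\kappa$ and $\nu$ form three strictly increasing classes. The last consists of all recursively enumerable logics. A limit on multi-type displayability, other than recursive enumerability, is therefore always relative to a translation.

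\paragraph{Further directions.} We have not found a semantic description of the non-distributive $t$-displayable logics. Condition (a) of Theorem~\ref{thm:main} is necessary for them but not sufficient. We also leave open whether Corollary~\ref{cor:fin} extends to all recursively enumerable logics. Finally, $\D_\theta$ is designed for generality, and it would be useful to know which first-order conditions admit smaller auxiliary types that are suited to proof search.

\appendix
\section{Background on completions}\label{app}

For a $\D$-algebra $\M$, let $\overline\M$ and $\M^\delta$ be its MacNeille completion and its canonical extension, taken in each type. In $\overline\M$, call the elements of $\M$ both \emph{points} and \emph{co-points}. In $\M^\delta$, the points are the meets of elements of $\M$, and the co-points are their joins. In both cases the points are join-dense and the co-points are meet-dense. The canonical extension is also \emph{compact}: if $\bigwedge S\le\bigvee S'$ with $S,S'\subseteq\M$, then the same holds for some finite subsets of $S$ and $S'$.

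Call a tuple or an assignment \emph{basic} if it has points in precedent places and co-points in succedent places. A tuple from $\M$ \emph{bounds} it if it lies above the points and below the co-points. An $\F$-connective is extended to a basic tuple as the meet of its values at the bounding tuples, and then to all tuples by joins. The $\G$-connectives are extended dually. These extensions preserve residuation and contain $\M$ as a subalgebra \cite{GH,DuGP}.

The next lemma is known for a single type \cite{GMPTZ,GJLPT}. We recall the argument, which does not depend on the types.

\begin{lemma}\label{lem:compl}
If $\M$ is a $\D$-algebra, then so are $\overline\M$ and $\M^\delta$.
\end{lemma}
\begin{proof}
Suppose that the premises of an analytic rule hold under some assignment. Each variable occurs once in the conclusion and can be displayed there. By density, it therefore suffices to verify the conclusion under basic assignments that lower the precedent variables and raise the succedent ones. The premises still hold under these, by monotonicity. This settles the case of $\overline\M$.

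In $\M^\delta$, the value of a precedent structure under a basic assignment is the directed meet of its values under the bounding assignments. The value of a succedent structure is the corresponding directed join. By compactness and directedness, a single bounding assignment satisfies all the premises. It takes values in $\M$, so it satisfies the conclusion. By monotonicity, so does the basic assignment.
\end{proof}

For a bounded lattice $A$, let $W(A)$ be the poset of those $x$ for which there is an element $x^*$ such that, for all $a$, we have $x\le a$ iff $a\not\le x^*$. The element $x^*$ is unique. We call $A$ \emph{split} if, whenever $a\not\le b$, some $x\in W(A)$ satisfies $x\le a$ and $x\not\le b$. This is a first-order condition.

\begin{lemma}\label{lem:split}
The canonical extension of a distributive lattice is split. If $A$ is split, then $u\mapsto\{x\in W(A):x\le u\}$ is an isomorphism from $\overline A$ onto the lattice of downsets of $W(A)$. Under these isomorphisms, the extension of a connective $c$ between split lattices is given by \eqref{eq:frame}, with
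\[
R_c(x,y_1,\dots,y_n)\iff
\begin{cases}
x\le c(y_1^\circ,\dots,y_n^\circ)&\text{if }c\in\F,\\
x\not\le c(y_1^\circ,\dots,y_n^\circ)&\text{if }c\in\G.
\end{cases}
\]
Here $y^\circ=y$ in precedent coordinates and $y^\circ=y^*$ in succedent ones.
\end{lemma}
\begin{proof}
The canonical extension of a distributive lattice is the lattice of downsets of a poset. Such a lattice is split, as its principal downsets witness.

Now let $A$ be split and $x\in W(A)$. By join-density of $A$, each $u\in\overline A$ satisfies exactly one of $x\le u$ and $u\le x^*$. So $x$ is completely join-prime in $\overline A$. Since $W(A)$ is join-dense, we obtain the isomorphism, and
\[
u=\bigvee\{y:y\le u\}=\bigwedge\{y^*:y\not\le u\},
\]
with $y$ ranging over $W(A)$. Substitute the first expression in the precedent coordinates of $c$ and the second in the succedent ones. Then $c(u_1,\dots,u_n)$ is the join, if $c\in\F$, or the meet, if $c\in\G$, of the elements $c(y_1^\circ,\dots,y_n^\circ)$ with $y_i\in\|u_i\|$. This gives \eqref{eq:frame}.
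\end{proof}

\end{document}
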